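\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{pf}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\LL}{\mathbb L}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
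\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\title{Orders and natural boundaries\\ of cropped modular $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a newform $f$ of weight two, Gonz\'alez, Jim\'enez-Urroz and Lario
related the central order of $L(f/\LL,s)$ to that of the Euler product over
the primes that split completely in $\LL$, the field of definition of the
endomorphisms of $A_f$. We prove such a formula, with a corrected constant,
for every weight $k\geq2$ and every Galois field over which $f$ is
automorphic. We also continue the product over any Chebotarev set through
the whole critical strip. Here the Galois extension is arbitrary if $f$ has
CM, and is nilpotent, totally real or CM otherwise. Our main result is that
this range is optimal: unless the set has density $0$ or $1$, the left edge
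of the strip is a natural boundary. This is unconditional for all CM forms,
and for all forms when the degree of the extension is a prime power. In the
remaining cases it is proved under the Riemann hypothesis for twisted
symmetric powers.
\end{abstract}

\section{Introduction}

Fix a normalized newform $f=\sum a_nq^n$ of weight $k\geq2$, level $N$ and
Nebentypus $\varepsilon$. For $p\nmid N$, write $\alpha_p,\beta_p$ for the
roots of $X^2-a_pp^{(1-k)/2}X+\varepsilon(p)$; by Deligne's theorem they
have modulus one. Let $\LL/\Q$ be a finite Galois extension with group $G$,
let $C\subseteq G$ be stable under conjugation, and let $\cS_C$ be the set
of unramified primes $p\nmid N$ whose Frobenius lies in $C$. We study the
cropped Euler product
$$
L(f,\cS_C,s)=\prod_{p\in\cS_C}\frac1{(1-\alpha_pp^{-s})(1-\beta_pp^{-s})}\,,
\qquad \Re(s)>1\,.
$$
In this normalization the critical strip is $0<\Re(s)<1$ and the centre is
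$s=1/2$. Cropped products have branch points, so we work with their
logarithmic derivatives. By the \emph{order} at a point we mean the residue
of the logarithmic derivative. A line is a \emph{natural boundary} if the
logarithmic derivative has no meromorphic extension to a neighbourhood of
any of its points. In that case no branch of any power of the product
crosses the line.

The prototype is the partial zeta function $\prod_{p\in\cS_C}(1-p^{-s})^{-1}$.
Kurokawa \cite{Ku} continued it to $\Re(s)>0$ for quadratic $\LL$, and showed
that the imaginary axis is a natural boundary. Hashimoto \cite{Ha} did the
same for cyclic extensions of prime degree of abelian fields. His proof uses
density estimates and positive proportions of distinct and of critical zeros
of Dirichlet $L$-functions.

The modular case was taken up by Gonz\'alez, Jim\'enez-Urroz and Lario
\cite{GJL}. They consider $k=2$, the splitting field $\LL$ of the abelian
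variety $A_f$, and the set $\cS_1$ of primes that split completely in $\LL$
(enlarged by some inert primes if $f$ has CM). Their main results, Theorems
5.3 and 5.5 of \cite{GJL}, express the central order of $L(f/\LL,s)$ through
that of a power of $L(f,\cS_1,s)$. They work in $\Re(s)>1/3$, which is
$\Re(s)>5/6$ in their normalization. This leaves two questions: what is the
formula for other fields and other sets of primes, and how far can a cropped
product be continued?

Section~2 collects the automorphic input. We call $(f,\LL)$
\emph{admissible} if $f$ has CM (and $\LL$ is arbitrary), or $G$ is nilpotent,
or $\LL$ is totally real or a CM field. This covers all arithmetic
progressions and all the pairs in \cite{GJL}. In Section~3 we continue
$L(f,\cS_C,s)$ to $\Re(s)>0$ for every admissible pair and every $C$, and we
give its order at every point (Theorem~\ref{cont}). The method is a M\"obius
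inversion of the kind used by Estermann, Dahlquist, Kurokawa and Moroz (see
\cite{Al}), combined with the work of Newton and Thorne \cite{NT,NTH}.

In Section~4 we show that, for the split primes, it is enough that $f$ be
automorphic over $\LL$; for instance, $G$ may be any solvable group.
Theorem~\ref{split} states that
$$
\ord_{s=1/2}L(f/\LL,s)=[\LL:\Q]\,\ord_{s=1/2}L(f,\cS_1,s)
+\frac12\sum_{g\text{ of order }2}\Theta(g)\,,
$$
where $\Theta$ is the explicit class function (\ref{Theta}). The last term is
a second moment contribution, like the one found by Goldfeld \cite{Go} and
Conrad \cite{Con} for truncated Euler products. For non-CM forms it corrects
the constant of \cite[Theorem 5.5]{GJL} when $G$ has more than one element of
order two.

The main results are in Section~5. For $C\neq\emptyset,G$ we prove that
$\Re(s)=0$ is a natural boundary of $L(f,\cS_C,s)$ whenever $f$ has CM
(Theorem~\ref{mainCM}), and whenever $[\LL:\Q]$ is a prime power
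(Theorem~\ref{mainnoCM}). For the other admissible pairs we obtain this only
under the Riemann hypothesis for twisted symmetric powers of $f$. The
natural boundaries in \cite{Ku2,dS} come from zeros of the local factors,
and our local factors have neither zeros nor poles in $\Re(s)>0$. The tools
of \cite{Ha} are not available either, because infinitely many $L$-functions
intervene, of unbounded degree in the non-CM case. We use instead the
symmetry of their zeros, the integrality of multiplicities, and boundary
values on the imaginary axis.

\section{Modular $L$-functions and their Artin twists}

Let $\cP$ be the set of primes $p\nmid N$ unramified in $\LL$. An asterisk
on an $L$-function means that only the Euler factors over $\cP$ are kept.
For $p\in\cP$, let $g_p\in G$ be a Frobenius element and put
$t_n(p)=\alpha_p^n+\beta_p^n$. A subscript $\M$ denotes base change to a
number field $\M$. If $f$ has CM by $\K$, we write $\psi$ for its unitary
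Hecke character, $\chi_\K$ for the quadratic character of $\K$, and
$\eta=\varepsilon\chi_\K$. The letter $I$ always denotes a compact interval
of positive length with $0\notin I$. Implied constants may depend on $f$,
$\LL$, $I$ and any fixed class function.

For a class function $c$ on $G$ and $n\geq1$, set
$$
\cL_n(c,w)=\sum_{p\in\cP}\sum_{h\geq1}\frac{t_{nh}(p)\,c(g_p^h)}{h\,p^{hw}}\,,
\qquad\Re(w)>1\,.
$$
For an irreducible character $\chi$ of $G$, put
$L_n(\chi,w)=\exp\cL_n(\chi,w)$. Thus $L_1(\chi,w)=L^*(f\otimes\chi,w)$.

\begin{prop}\label{auto}
Let $(f,\LL)$ be admissible. Then $L_n(\chi,w)$ is a product of $O(1)$
factors $L^*(\Pi,w)^{\pm1}$, where $\Pi$ is a unitary cuspidal automorphic
representation of the form
$$
\begin{array}{ll}
\Sym^nf_\M\otimes\theta\quad\text{or}\quad\Sym^{n-2}f_\M\otimes\theta\ \ (n\geq2)
&\text{in the non-CM case,}\\[4pt]
\psi_\M^n\,\theta\quad\text{or}\quad\eta_\M^{n/2}\theta\ \ (n\text{ even})
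&\text{in the CM case.}
\end{array}
$$
Here $\theta$ is a Hecke character of $\M$ of finite order, and $(\M,\theta)$
belongs to a finite list independent of $n$.
\end{prop}

\begin{pf}
Suppose that $f$ has no CM. For $x\in\GL_2(\C)$ we have
\begin{equation}\label{adams}
\tr x^n=\tr\Sym^nx-\det x\cdot\tr\Sym^{n-2}x\,,
\end{equation}
with $\Sym^{-1}=0$. By Brauer induction, it is enough to know that
$\Sym^nf$ is cuspidal automorphic over each subfield $\M$ of $\LL$. By
admissibility, $\M$ is reached from a totally real field $\M_0$ by a tower of
cyclic extensions of prime degree (in the nilpotent case $\M_0=\Q$). The form
$f$ lifts to $\M_0$ by \cite[Theorem 1.2]{Di}. The symmetric powers of the
lift are cuspidal automorphic, with the expected parameters at all places, by
\cite{NT,NTH}. They lift to $\M$ by \cite{AC}. They stay cuspidal because
the $\ell$-adic representation of $f$ has Zariski dense image in $\GL_2$ on
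every open subgroup \cite{Ri}, so that its symmetric powers never acquire a
self-twist.

If $f$ has CM, it corresponds to the representation $r=\Ind_\K^\Q\psi$ of the
Weil group of $\Q$. For $y$ outside the Weil group of $\K$, the matrix $r(y)$
has trace zero and square $\eta(y)$. Hence, for all $y$,
\begin{equation}\label{adamsCM}
\tr r(y)^n=\tr(\Ind_\K^\Q\psi^n)(y)+
\begin{cases}\eta^{n/2}(y)(1-\chi_\K(y))& n\text{ even},\\ 0& n\text{ odd}.\end{cases}
\end{equation}
We conclude by Brauer induction in $\Gal(\LL\K/\K)$ and in $G$.
\end{pf}

We record the analytic facts that we need. Put $d_n=1$ in the CM case and
$d_n=n$ otherwise. Each $\Pi$ is tempered at all places. Let $L(\Pi,w)$
include all its finite Euler factors. As an Euler product over $\Q$, its
degree and the logarithm of its conductor are $O(d_n)$, since symmetric
powers do not increase the largest ramification slope. Its local roots have
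modulus at most $1$, and the shifts in its gamma factors are real,
non-negative and $O(n)$. It is entire unless $\Pi$ is trivial, and it has no
zeros in $\Re(w)\geq1$ \cite{JS}. By the functional equation, its non-real
zeros lie in $0<\Re(w)<1$ and are symmetric under $w\mapsto1-\overline w$.
By \cite[Proposition 5.7]{IK}, for $-1/2\leq\Re(w)\leq2$ and $\Im(w)\in nI$,
\begin{equation}\label{pf}
\frac{L'}{L}(\Pi,w)=\sum_{|\Im(\rho-w)|\leq1}\frac1{w-\rho}+O(d_n\log2n)\,,
\end{equation}
where the sum is over non-trivial zeros and has $O(d_n\log 2n)$ terms.

Writing $c=\sum_\chi\langle c,\chi\rangle\chi$, we get
\begin{equation}\label{lin}
\cL_n(c,w)=\sum_\Pi x_\Pi\log L^*(\Pi,w)\,,
\end{equation}
where there are $O(1)$ terms and each $x_\Pi$ is a sum of $O(1)$ numbers
$\pm\langle c,\chi\rangle$. Hence $\cL_n'(c,w)$ is meromorphic on $\C$, with
simple poles and residues
$$
D_n(c,w)=\sum_\chi\langle c,\chi\rangle\,\ord_wL_n(\chi,\cdot)\,.
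$$
For non-real $w$ we have
\begin{equation}\label{sym}
\begin{array}{ll}
D_n(c,w)=0&\text{if }\Re(w)\geq1\,,\\[3pt]
D_n(c,w)=D_n(c,1-\overline w)&\text{if }0<\Re(w)<1\,.
\end{array}
\end{equation}

We shall also use the theorem of Baker and W\"ustholz \cite{BW}, in the
following form. Let $z_1,\dots,z_r$ be non-zero algebraic numbers of degree
at most $d$, with logarithmic heights $\mathrm h(z_i)$. Let $b_i\in\Z$,
$|b_i|\leq B$, with $B\geq2$ and $\prod z_i^{b_i}\neq1$. Then
\begin{equation}\label{baker}
\log\Big|\prod z_i^{b_i}-1\Big|\geq-A(r,d)\,\log B\,\prod\max(1,\mathrm h(z_i))\,.
\end{equation}

\begin{lema}\label{traces}
There is a constant $A$ such that $|t_n(p)|\geq n^{-A\log p}$ whenever
$n\geq2$ and $t_n(p)\neq0$. If $f$ has no CM, then all primes outside a set of
density zero satisfy $t_n(p)\neq0$ for every $n$. If $f$ has CM, this holds for
all $p\in\cP$ split in $\K$, while $|t_n(p)|=1+(-1)^n$ for $p$ inert.
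\end{lema}

\begin{pf}
We have $|t_n(p)|=|z_p^n+1|$ with $z_p=\alpha_p/\beta_p$. Since
$z_p+z_p^{-1}+2=a_p^2/(\varepsilon(p)p^{k-1})$, the number $z_p$ has bounded
degree and height $O(\log p)$, and (\ref{baker}) gives the first claim. Only
finitely many roots of unity can occur as $z_p$. In the non-CM case they occur
with density zero, by the Sato--Tate theorem \cite{BGHT}. In the CM case,
$z_p$ is not a unit above $p$ if $p$ splits, and $z_p=-1$ if $p$ is inert.
\end{pf}

\section{Continuation of the cropped products}

For a Dirichlet character $\lambda$, let $[\lambda]$ be the corresponding
character of $G$ if $\lambda$ factors through $G$, and zero otherwise. Define
\begin{equation}\label{Theta}
\Theta=\begin{cases}[\varepsilon]&\text{if $f$ has no CM,}\\
[\varepsilon]-[\varepsilon\chi_\K]&\text{if $f$ has CM by $\K$.}\end{cases}
\end{equation}
It will be useful to weight the Euler factors by any class function $\phi$
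on $G$. We put
$$
\log L(f,\phi,s)=\sum_{p\in\cP}\phi(g_p)\sum_{m\geq1}\frac{t_m(p)}{m\,p^{ms}}\,,
\qquad
c_n(g)=\sum_{d\mid n}\mu(d)\,\phi(g^d)\,.
$$
The product $L(f,\cS_C,s)$ is the case $\phi=1_C$. We call $\phi$ (or $C$)
\emph{rational} if $\phi(g^b)=\phi(g)$ for all $b$ prime to $|G|$. The
function $c_n$ depends only on the set of primes dividing $n$. If $\phi$ is
rational, then $c_n=0$ unless all those primes divide $|G|$.

\begin{teo}\label{cont}
Let $(f,\LL)$ be admissible.
\begin{itemize}
\item[(i)] The logarithmic derivative of $L(f,\phi,s)$ is meromorphic on
$\Re(s)>0$, with simple poles, and at each point $s_0$ of this half-plane
\begin{equation}\label{order}
\ord_{s=s_0}L(f,\phi,s)=\sum_{n\leq1/\Re(s_0)}\frac1n\,D_n(c_n,ns_0)\,.
\end{equation}
\item[(ii)] If $C$ is rational, then $L(f,\cS_C,s)^{|G|(n-1)!}$ is meromorphic
on $\Re(s)>1/n$ for every $n\geq1$.
\item[(iii)] For every $C$, the order of $L(f,\cS_C,s)$ at $s=1/2$ is
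$$
\sum_\chi\langle1_C,\chi\rangle\ord_{s=1/2}L^*(f\otimes\chi,s)
+\frac1{2|G|}\Big(\sum_{g\in C}\Theta(g)-\sum_{g^2\in C}\Theta(g)\Big)\,.
$$
\end{itemize}
\end{teo}

\begin{pf}
We have
$\sum_{nh=m}c_n(g^h)=\sum_{j\mid m}\phi(g^j)\sum_{d\mid j}\mu(d)=\phi(g)$.
Therefore, for $\Re(s)>1$,
\begin{equation}\label{fact}
\log L(f,\phi,s)=\sum_{n\geq1}\frac1n\,\cL_n(c_n,ns)\,.
\end{equation}
The $n$-th term is holomorphic for $\Re(s)>1/n$, and it is $O(2^{-n\Re(s)})$
when $n\Re(s)\geq2$. Differentiating gives (i). If $C$ is rational, the
algebraic integers $|G|\langle c_m,\chi\rangle$ are Galois invariant. So they
lie in $\Z$, and (ii) follows.

At $s_0=1/2$, the term $n=1$ of (\ref{order}) is the first sum in (iii). For
$n=2$, the factors of $L_2(\chi,w)$ coming from $\Sym^2f$ or from $\psi^2$
are regular and non-zero at $w=1$. By (\ref{adams}) and (\ref{adamsCM}), what
remains is the Artin $L$-function $L^*(\varepsilon\chi,w)^{-1}$, multiplied
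in the CM case by $L^*(\eta\chi,w)$. Its order at $1$ is
$|G|^{-1}\sum_g\chi(g)\Theta(g)$. Thus
$D_2(c_2,1)=|G|^{-1}\sum_gc_2(g)\Theta(g)$, where $c_2(g)=1_C(g)-1_C(g^2)$.
\end{pf}

\begin{rem}
In the CM case of \cite{GJL} one has $\K\subseteq\LL$, and $C$ consists of
$1$ and the elements of order two that act non-trivially on $\K$. Then $c_2$
is supported on $\Gal(\LL/\K)$, where $\Theta$ vanishes. Moreover
$\cL_1(1_C,w)=\cL_1(1_{\{1\}},w)$ by Lemma~\ref{traces}. So the order is
$|G|^{-1}\ord_{s=1/2}L(f/\LL,s)$, in agreement with \cite[Theorem 5.3]{GJL}.
\end{rem}

\section{The central order for the split primes}

In this section we do not assume admissibility. We say that a non-CM form $f$
is \emph{automorphic over} $\LL$ if there is a cuspidal representation
$f_\LL$ of $\GL_2(\mathbb A_\LL)$ that is the local base change of $f$ at the
infinite places and at almost all finite places. By \cite{Lan,Di}, this holds
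when $\LL$ is a solvable extension of a totally real field.

The primes of residue degree two are detected in the subfields of index two
of $\LL$. These need not be reached by cyclic towers, even if $G$ is
solvable, so we descend to them from $\LL$. Descent determines Satake
parameters at inert places only up to signs (see \cite{CR} for solvable
descent in general). The next lemma removes enough of this ambiguity.

\begin{lema}\label{descent}
Let $f$ be without CM and automorphic over $\LL$. Let $g\in G$ have order
two, with fixed field $\M$. Then there is a unitary cuspidal representation of
$\GL_3(\mathbb A_\M)$ whose Satake parameters at almost all places are those
of $\Sym^2f$ over $\M$.
\end{lema}

\begin{pf}
Let $\omega$ be the quadratic character of $\LL/\M$. By strong multiplicity
one, $f_\LL$ is $g$-invariant. So it is the base change of a cuspidal
representation $\pi$ of $\GL_2(\mathbb A_\M)$ \cite{Lan}, whose central
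character is $\varepsilon_\M$ or $\varepsilon_\M\omega$. For a place $v$ of
$\M$ of degree $d$ over $p$, put $(\alpha_v,\beta_v)=(\alpha_p^d,\beta_p^d)$.
For almost all $v$ split in $\LL$, these are the Satake parameters of $\pi_v$.
For almost all inert $v$ the squares agree. The parameters of $\pi_v$ are
then $\pm(\alpha_v,\beta_v)$ in the first case and $\pm(\alpha_v,-\beta_v)$
in the second.

Suppose that the second case holds. The archimedean parameters of $\pi$ agree
on $\C^*$ with that of $f$, so $\pi\otimes|\det|^{k/2}$ is regular algebraic.
By \cite[Th\'eor\`eme 3.13]{Cl}, its Hecke eigenvalues lie in a number field
$\E'$, which we take to contain the coefficients of $f$. If $g_p$ is conjugate
to $g$, then $\M$ has an inert place of degree one over $p$. Hence
$$
a_p^2-4\varepsilon(p)p^{k-1}=p^{k-1}(\alpha_p-\beta_p)^2
$$
is a square in $\E'$ for all but finitely many such $p$.

Take a large prime $\ell$ that splits completely in $\E'$. Let
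$\overline\rho:\Gal(\overline\Q/\Q)\to\GL_2(\F_\ell)$ be the residual
representation of $f$ at a prime over $\ell$. Its image contains
$\SL_2(\F_\ell)$ \cite{Ri}. So does the image of $\Gal(\overline\Q/\LL)$,
because $\SL_2(\F_\ell)$ has no proper normal subgroup of index at most $|G|$.
The images of the lifts of $g$ therefore include all matrices of a certain
determinant. One of these has irreducible characteristic polynomial. By
Chebotarev's theorem, infinitely many $p$ with $g_p$ conjugate to $g$ have
$a_p^2-4\varepsilon(p)p^{k-1}$ a non-square in $\F_\ell$, a contradiction.

So the first case holds, and the Gelbart--Jacquet lift $\Sym^2\pi$ \cite{GJ}
has the required parameters. If it were not cuspidal, $\pi$ would have a
quadratic self-twist. Then $a_p$ would vanish on a set of positive density,
contrary to Lemma~\ref{traces}.
\end{pf}

\begin{teo}\label{split}
Suppose that $f$ has CM or is automorphic over $\LL$. Then
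$L(f,\cS_1,s)^{2[\LL:\Q]}$ is meromorphic on $\Re(s)>1/3$, and
$$
\ord_{s=1/2}L(f/\LL,s)=\frac12\Big(\ord_{s=1/2}L(f,\cS_1,s)^{2[\LL:\Q]}+\kappa\Big)\,,
\qquad\kappa=\sum_{g\text{ of order }2}\Theta(g)\,.
$$
\end{teo}

\begin{pf}
The CM case is Theorem~\ref{cont} with $C=\{1\}$, so let $f$ be without CM.
Let $\cS_2$ be the set of $p\in\cP$ with $g_p$ of order two. We write
$\approx$ for equality up to a holomorphic factor without zeros on
$\Re(s)>1/3$. Sorting primes by residue degree gives
$$
L^*(f/\LL,s)^2\approx L(f,\cS_1,s)^{2|G|}
\exp\Big(|G|\sum_{p\in\cS_2}t_2(p)p^{-2s}\Big)\,.
$$
There are $|G|/2$ primes of $\LL$ over each $p\in\cS_2$. Those with Frobenius
$g$ correspond to the places $v\mid p$ of $\M=\LL^{\langle g\rangle}$ of degree
one with $\omega(v)=-1$, where $\omega$ is the character of $\LL/\M$. By
(\ref{adams}),
$$
\exp\Big(|G|\sum_{p\in\cS_2}t_2(p)p^{-2s}\Big)\approx
\prod_{g\text{ of order }2}
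\frac{L^*(\Sym^2f_\M,2s)}{L^*(\Sym^2f_\M\otimes\omega,2s)}\cdot
\frac{L^*(\varepsilon_\M\omega,2s)}{L^*(\varepsilon_\M,2s)}\,.
$$
By Lemma~\ref{descent} and \cite{JS}, the first quotient is meromorphic and
has order zero at $s=1/2$. The second has order $1$ if $\varepsilon_\M=1$,
order $-1$ if $\varepsilon_\M=\omega$, and order $0$ otherwise. In each case
this is $\Theta(g)$.
\end{pf}

\begin{coro}\label{corr}
Let $f$ be of weight two and without CM, and let $\LL$ be the splitting field
of $A_f$. Write $[\LL:\Q]=2^{n_1}n$, where $n$ is the order of $\varepsilon$.
Then $\kappa=2^{n_1}-1$ if $n$ is odd, and $\kappa=-1$ if $n$ is even.
\end{coro}

\begin{pf}
The group $G$ is abelian, and its character group is generated by
$\varepsilon$ and quadratic characters \cite[Section 3]{GJL}. Hence
$G\simeq\Z/n\Z\times(\Z/2\Z)^{n_1}$, with $\varepsilon$ a faithful character
of the first factor. The sum of $\varepsilon$ over the $2$-torsion of $G$ is
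$2^{n_1}$ for odd $n$ and $0$ for even $n$. Now remove the identity.
\end{pf}

\begin{rem}
Theorem 5.5 of \cite{GJL} has $n_1-n_2$ in place of $\kappa$, where $n_2=1$
for even $n$ and $n_2=0$ for odd $n$. The two agree exactly when $G$ has at
most one element of order two. The difference comes from the proof of their
Lemma 5.3: the elements of order two with $\varepsilon=1$ and
$\varepsilon=-1$ number $2^{n_1}-1$ and $2^{n_1}n_2$, rather than $n_1$ and
$n_2$. The formulas given there for $A_f$ and its building block are sums
over conjugates of $f$, and they hold after the same replacement.
\end{rem}

\section{Distribution of singularities and natural boundaries}

From now on, $(f,\LL)$ is admissible and $C\neq\emptyset,G$. We call a point
of $\Re(s)>0$ \emph{singular} if the order there is non-zero. If singular
points accumulate on every segment $iI$, then the imaginary axis is a natural
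boundary. In (\ref{order}), zeros may cancel inside one $D_n$, or between
different values of $n$. The following proposition deals with the first
possibility. It is a smoothed form of Landau's formula \cite{La}, uniform in
$n$.

\begin{prop}\label{landau}
Fix $I$, a class function $c$, and $p\in\cP$ with $c(g_p)\neq0$. For every
sufficiently large $n$ with $t_n(p)\neq0$, there is a point $\rho$ such that
$$
D_n(c,\rho)\neq0\,,\qquad 1/2\leq\Re(\rho)<1\,,\qquad\Im(\rho)\in nI\,.
$$
\end{prop}

\begin{pf}
With the notation of (\ref{lin}), put
$$
\Phi(w)=-\sum_\Pi x_\Pi\frac{L'}L(\Pi,w)=\sum_{m\geq2}\frac{\Lambda_n(m)}{m^w}\,.
$$
Then $\Lambda_n(m)\ll n\log m$ and $\Lambda_n(p)=t_n(p)c(g_p)\log p$. Suppose
that there is no such $\rho$. By (\ref{sym}), $\Phi$ is holomorphic on the
whole horizontal strip $\Im(w)\in nI$. Write $I=[t_0-2\delta,t_0+2\delta]$ and
$T=nt_0$. We have $\Phi(w)\ll n\log n$ on the rectangle
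$$
-\sqrt n\leq\Re(w)\leq2\,,\qquad|\Im(w)-T|\leq\delta n\,.
$$
Indeed, for $\Re(w)\geq-1/2$ this follows from (\ref{pf}), since the polar
terms cancel. For $\Re(w)\leq-1/2$ it follows from the functional equations.

Apply Cauchy's theorem on this rectangle to $\Phi(w)p^we^{(w-iT)^2/n}$. The
horizontal sides, and the part of the line $\Re(w)=2$ outside the rectangle,
are exponentially small in $n$. The left side is $O(n^2p^{-\sqrt n})$. Hence
\begin{align*}
&\sqrt{\frac n{4\pi}}\sum_{m\geq2}\Lambda_n(m)\Big(\frac pm\Big)^{iT}
e^{-\frac n4\log^2(p/m)}\\
&\qquad\qquad=\frac1{2\pi i}\int_{\Re(w)=2}\Phi(w)p^we^{(w-iT)^2/n}\,dw\ll_p n^2p^{-\sqrt n}\,.
\end{align*}
The sum of the terms with $m\neq p$ is exponentially small in $n$. So
$t_n(p)\ll_p n^2p^{-\sqrt n}$, which contradicts Lemma~\ref{traces} for large
$n$.
\end{pf}

Cancellation between different $n$ is handled differently for CM and non-CM
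forms.

\subsection{Denominators and boundary values for the CM case}

Let $f$ have CM by $\K$, and let $\phi=1_C$. Replacing $\LL$ by $\LL\K$ and
$C$ by its preimage does not change $\cS_C$. So we assume $\K\subseteq\LL$ and
put $G_0=\Gal(\LL/\K)$. All the representations $\Pi$ are now Hecke
characters.

\begin{prop}\label{irr}
If $C$ is not rational, then singular points of $L(f,\cS_C,s)$ accumulate on
every segment $iI$.
\end{prop}

\begin{pf}
Choose $b$ prime to $|G|$ such that $c(g)=1_C(g)-1_C(g^b)$ is not identically
zero. Let $\ell\equiv b\pmod{|G|}$ be a large prime, so that $c_\ell=c$.

If $c$ does not vanish on all of $G_0$, put $n=\ell$. Otherwise put
$n=2\ell$. In the second case $c_{2\ell}(g)=c(g)-c(g^2)=c(g)$. Moreover
$c_\ell$ and $c_{3\ell}$ vanish on $G_0$, so
$\cL_\ell(c_\ell,w)=\cL_{3\ell}(c_{3\ell},w)=0$ by Lemma~\ref{traces}.

In both cases $c_n=c$. By Lemma~\ref{traces}, Proposition~\ref{landau} applies
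with a fixed prime $p$, split in the first case and inert in the second. Let
$\rho$ be the resulting point and $s_0=\rho/n$. By (\ref{sym}), only indices
$m<2n$ contribute to (\ref{order}), and the only contributing index divisible
by $\ell$ is $n$. All the numbers $|G|D_m(c_m,ms_0)$ are algebraic integers.
If the order at $s_0$ were zero, $|G|D_n(c,\rho)/\ell$ would be a non-zero
algebraic integer. But multiplicities of zeros are $O(\log\ell)$ by
(\ref{pf}), so all its conjugates are $O(\log\ell/\ell)$. This is impossible
for large $\ell$. Thus $s_0$ is singular, with $\Re(s_0)<1/\ell$ and
$\Im(s_0)\in I$.
\end{pf}

For rational $C$, such as $C=\{1\}$, large prime denominators do not occur.
We shall instead compute the boundary values of $\log|L(f,\cS_C,s)|$ and show
that they are nowhere smooth. This needs two lemmas.

Let $Q$ be a multiple of $|G|$, with $r$ distinct prime factors. Let $\cN$ be
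the set of positive integers all of whose prime factors divide $Q$. It has
$O((\log X)^r)$ elements up to $X\geq2$, so
$\sum_{n\in\cN}(\log2n)^j/n$ converges for every $j$. The first lemma will
control the primes outside $\cP$.

\begin{lema}\label{periodic}
Let $y_n:\Z/Q\Z\to\C$, for $n\in\cN$, be uniformly bounded, and put
$b(m)=\sum_{n\in\cN,\,n\mid m}y_n(m/n)$ for $m\geq1$. For $|\zeta|=1$, the limit
$$
R(\zeta)=\lim_{x\to1^-}(1-x)\sum_{m\geq1}b(m)(x\zeta)^m
$$
exists and can be computed termwise in $n$. It vanishes unless $\zeta$ is a
root of unity. If $R$ vanishes on an arc, then $b$ is periodic.
\end{lema}

\begin{pf}
The contribution of $n$ is $O((1-x)x^n/(1-x^n))=O(1/n)$. By dominated
convergence,
$$
R(\zeta)=\sum_{n\in\cN,\ \zeta^{nQ}=1}\ \frac1{nQ}\sum_{h=1}^Qy_n(h)\zeta^{nh}\,.
$$
So $R(\zeta)=0$ unless the order of $\zeta$ is finite and lies in $\cN$. In
that case $R(\zeta^{1+Qj})=R(\zeta)$ for all $j$. The points $\zeta^{1+Qj}$
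form a regular polygon, which meets the arc when the order of $\zeta$ is
large. Hence $R$ has finite support.

Put $b'(m)=b(m)-\sum_\zeta R(\zeta)\zeta^{-m}$. The corresponding limits for
$b'$ all vanish, so $b'$ has Abel mean zero on every arithmetic progression.
Given $m_0$, both $b$ and the subtracted sum are constant on
$\{m_0(1+Q^ah):h\geq0\}$ for large $a$. Therefore $b'(m_0)=0$.
\end{pf}

Now let $C$ be rational. Then $c_n=0$ for $n\notin\cN$, and only finitely many
functions $c_n$ occur. The coefficients $x_\Pi$ of $\cL_n(c_n,w)$ in
(\ref{lin}) are rational and bounded. Define
$$
U_n(w)=\sum_\Pi x_\Pi\log|L(\Pi,w)|\,,\qquad
B(t)=\sum_{n\in\cN}\frac1n\,U_n(1+int)\,.
$$
The classical zero-free region for Hecke $L$-functions (\cite{Co},
\cite[Theorem 5.10]{IK}) keeps all zeros at distance $\gg1/\log2n$ from the
set $\Re(w)\geq1$, $\Im(w)\in nI$. An exceptional zero is real and does not
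matter here. By (\ref{pf}) and Cauchy's estimates,
\begin{equation}\label{deriv}
\frac{d^j}{dt^j}U_n(1+int)\ll_jn^j(\log2n)^{j+2}\qquad(t\in I,\ j\geq0)\,.
\end{equation}
In particular $B$ is continuous on $I$.

\begin{lema}\label{rough}
If $C$ is rational, then $B$ is not $C^\infty$ on any interval $I$.
\end{lema}

\begin{pf}
The function $B$ is a sum of waves of frequency $n\log m$ and amplitude
$O(1/(nm))$. We show that smoothness would force too many of these
frequencies to nearly coincide.

\emph{Choice of frequencies.} There are a prime $\ell\in\cN$ and a Chebotarev
set $\cT\subseteq\cP$ of positive density such that $c_\ell(g_p)\neq0$ and
$t_{\ell^a}(p)\neq0$ for all $p\in\cT$ and $a\geq1$. Indeed, if $1_C$ is not
constant on $G_0$, then some $c_\ell$ is non-zero at an element of $G_0$, and
we use split primes. If $1_C$ is constant on $G_0$, then
$c_2(g)=1_C(g)-1_C(1)$, and we use $\ell=2$ and inert primes.

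Put $\delta=1/(200r)$ and let $P$ be large. There is $\delta_0>0$ such that
$|z^\ell+1|\geq2|z+1|$ whenever $|z|=1$ and $|z+1|<\delta_0$. Let
$p\in\cT\cap[P,2P]$ and $a_0=\lceil P^\delta\rceil$. By Lemma~\ref{traces},
$|t_{\ell^{a_0}}(p)|\geq\exp(-O(a_0\log P))$. As $a$ increases,
$|t_{\ell^a}(p)|$ at least doubles at each step until it reaches $\delta_0$.
This happens for some $a\in[P^\delta,P^{2\delta}]$. By the pigeonhole
principle, there are one such $a$ and a set $\cT'\subseteq\cT\cap[P,2P]$ such
that, with $\nu=\ell^a$,
$$
|\cT'|\geq P^{1-3\delta}\,,\qquad|t_\nu(p)|\geq\delta_0\quad(p\in\cT')\,.
$$
Note that $\nu$ exceeds any fixed power of $P$, and that $\cN$ has
$O(P^{2r\delta})$ elements up to $\nu^2$.

\emph{The Fourier transform.} Suppose that $B$ is $C^\infty$ on $I$. Take a
smooth function $W$ supported in the interior of $I$, with $\int W=1$, and put
$\widehat W(y)=\int W(t)e^{iyt}dt$. Let $p\in\cT'$ and $\xi=\nu\log p$. Then
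$$
\sum_{n\in\cN}\frac{Y_n}n\ll\nu^{-2}\,,\qquad\text{where}\quad
Y_n=\int U_n(1+int)W(t)e^{i\xi t}dt\,.
$$
For $n\leq\nu^{3/4}$, integration by parts and (\ref{deriv}) give
$Y_n\ll\nu^{-2}$. For $\Re(w)>1$ we have $U_n(w)=\Re\sum_{m\geq2}A_n(m)m^{-w}$,
with $A_n(m)\ll1$ and $A_n(p)=t_n(p)c_n(g_p)$. Letting $\Re(w)\to1$, we get
$$
Y_n=\frac12\sum_{m\geq2}\frac{A_n(m)\widehat W(\xi-n\log m)
+\overline{A_n(m)}\,\widehat W(\xi+n\log m)}m\,.
$$
If the argument $y$ of $\widehat W$ satisfies $|y|>\nu^{1/10}$, then $\nu$ and
$\log m$ are bounded by fixed powers of $|y|$. In that case
$\widehat W(y)\ll\nu^{-2}(\log m)^{-2}$. It follows that
\begin{equation}\label{cluster}
\sum_{(n,m)}\frac{A_n(m)}{nm}\,\widehat W(\xi-n\log m)\ll\nu^{-2}\,,
\end{equation}
where the sum is over $n\in\cN$ and $m\geq2$ with $n>\nu^{3/4}$ and
$|\xi-n\log m|\leq\nu^{1/10}$. These pairs satisfy $n\leq\nu^2$ and
$1/n\ll(\log m)/\nu$.

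The term $(\nu,p)$ has modulus $\gg1/(\nu P)$. Fix $n$ and consider the terms
with $m>P^{3/2}$. If $m_0$ is the least such $m$, they all have
$m\leq m_0(1+3\nu^{1/10}/n)$. So they contribute
$$
\ll\frac1{nm_0}+\frac{\nu^{1/10}}{n^2}\ll\frac{\log m_0}{\nu m_0}+\nu^{-7/5}
\ll\frac1{\nu P^{7/5}}\,.
$$
Summed over $n$, this is $o(1/(\nu P))$. Hence (\ref{cluster}) contains a
pair $(n,m)\neq(\nu,p)$ with $m\leq P^{3/2}$. We have $n\neq\nu$, because
$\nu|\log(p/m)|\gg\nu/P$ for $m\neq p$.

\emph{Integer points near a curve.} The same $n$ occurs for at least
$P^{19/20}$ primes $p\in\cT'$. Put $\tau=\nu/n$. Each of these primes has an
integer $m\in[2,P^{3/2}]$ with $|\tau\log p-\log m|\leq\nu^{-1/2}$. Therefore
$$
|p^\tau-m|\leq\nu^{-1/3}\,,\qquad\frac1{2\log P}\leq\tau\leq\frac85\,.
$$
Applying (\ref{baker}) to the primes dividing $Q$, whose exponents in $\tau$
are $O(P^{2\delta})$, we also get $|\tau-1|\geq P^{-A'}$ for a constant $A'$.

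Three of these primes, $p_1<p_2<p_3$, satisfy $p_3-p_1\ll P^{1/20}$. The second
divided difference of $x^\tau$ at these points equals
$\frac12\tau(\tau-1)x^{\tau-2}$ for some $x\in[P,2P]$. Its modulus lies
between $P^{-A'-3}$ and $P^{-2/5}$. Replacing the values $p_i^\tau$ by the
nearby integers changes it by $O(\nu^{-1/3})$. The result is a non-zero
rational number of modulus at most $2P^{-2/5}$, whose denominator divides
$(p_2-p_1)(p_3-p_1)(p_3-p_2)\ll P^{3/20}$. This is impossible for large $P$.
\end{pf}

We can now settle the CM case.

\begin{teo}\label{mainCM}
Let $f$ be a newform with CM, let $\LL/\Q$ be any finite Galois extension, and
let $C\neq\emptyset,G$. Then $\Re(s)=0$ is a natural boundary of
$L(f,\cS_C,s)$.
\end{teo}

\begin{pf}
By Proposition~\ref{irr}, we may assume that $C$ is rational. Suppose that the
logarithmic derivative extends meromorphically near some point of the
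imaginary axis. Avoiding finitely many poles, we find $I$ such that it is
holomorphic on a neighbourhood of the half-strip
$\{\sigma+it:\sigma\geq0,\ t\in I\}$. Then $u(s)=\log|L(f,\cS_C,s)|$ is
harmonic there. By (\ref{fact}), for $\sigma>0$ and outside a discrete set,
\begin{equation}\label{uv}
u(s)+v(s)=\sum_{n\in\cN}\frac1n\,U_n(ns)\,,
\end{equation}
where $v$ is the contribution to the right side of the Euler factors over the
primes $q\notin\cP$.

\emph{The shape of $v$.} By Proposition~\ref{auto}, each of these Euler
factors of $L(\Pi,ns)$ is either $1$ or $(1-\zeta(\alpha q^{-s})^{dn})^{-1}$.
Here $d$ is a residue degree, $\zeta$ is a root of unity of bounded order,
$|\alpha|=1$, and $(q,\alpha)$ lies in a finite set independent of $n$.
(For $\Pi=\psi_\M^n\theta$, take for $\alpha$ a $d$-th root of the value of
$\psi_\M$ at a uniformizer. For the other $\Pi$, take $\alpha=1$.) Absorbing
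roots of unity into $\zeta$, we may assume that no two values of $\alpha$ for
the same $q$ differ by a root of unity. Choose $Q$ divisible by $|G|$ and by
all the products of $d$ with the order of $\zeta$. Then
$$
v(s)=\Re\sum_{(q,\alpha)}\sum_{m\geq1}\frac{b_{q,\alpha}(m)}m(\alpha q^{-s})^m\,,
$$
where each $b_{q,\alpha}$ is as in Lemma~\ref{periodic}. The associated
function $R_{q,\alpha}$ is real, since each Euler factor contributes $0$ or
$x_\Pi/n$ to it. The sequences $b_{q,\alpha}(m)/m$ are square summable. So
$v(\sigma+it)$ has a limit $v(it)$ in $L^2_{\rm loc}$ as $\sigma\to0$, and $v$
is the Poisson integral of this limit.

\emph{Boundary values.} Integrating (\ref{pf}) horizontally gives
$$
\log|L(\Pi,w)|=\sum_{|\Im(\rho-w)|\leq1}\log|w-\rho|+O(\log2n)
$$
for $0\leq\Re(w)\leq2$ and $\Im(w)\in nI$. Hence
$\int_I|U_n(\sigma+int)|\,dt\ll\log2n$, uniformly for $\sigma\geq0$. Each
$U_n$ is continuous near $inI$, and $\sum_{n\in\cN}(\log2n)/n$ converges. So we
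may let $\sigma\to0$ termwise in (\ref{uv}), in $L^1(I)$.

The functional equations give $U_n(int)=U_n(1+int)+\gamma_n(t)$, where
$\gamma_n$ comes from the conductors and the gamma factors. By Stirling's
formula, $\gamma_n$ is the real part of a function that is holomorphic and
$O(\log2n)$ on a fixed complex neighbourhood of $I$. Thus $\sum\gamma_n/n$ is
smooth on $I$, and
\begin{equation}\label{Bv}
B(t)-v(it)=u(it)-\sum_{n\in\cN}\frac{\gamma_n(t)}n
\end{equation}
almost everywhere on $I$, with a smooth right side.

\emph{Conclusion.} As $B$ is continuous, $v(it)$ is essentially bounded on
$I$. By the Poisson formula, $v(\sigma+it)$ stays bounded as $\sigma\to0$, for
each interior point $t$ of $I$. On the other hand,
$$
\lim_{\sigma\to0}\Big(-\sigma\frac{\partial v}{\partial\sigma}(\sigma+it)\Big)
=\sum_{(q,\alpha)}R_{q,\alpha}(\alpha q^{-it})\,.
$$
So this sum vanishes. Consider the sets
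$\{t:\alpha q^{-it}\text{ is a root of unity}\}$. Two of them are disjoint if
they have the same $q$. Otherwise they share at most one point, since
$\log q/\log q'$ is irrational. It follows that each $R_{q,\alpha}$ vanishes on
an arc. By Lemma~\ref{periodic}, each series $\sum b_{q,\alpha}(m)z^m$ is a
rational function, so $v(it)$ is smooth outside a discrete set. By
(\ref{Bv}), $B$ is smooth on a subinterval of $I$. This contradicts
Lemma~\ref{rough}.
\end{pf}

\begin{rem}
The same proof works with $t_n(p)=1$ and $G_0=G$, when all the $\Pi$ have
finite order. Thus $\prod_{p\in\cS_C}(1-p^{-s})^{-1}$ has the imaginary axis
as a natural boundary for every Galois extension $\LL/\Q$ and every
$C\neq\emptyset,G$. Over $\Q$, this extends the results of \cite{Ku,Ha}
recalled in the introduction.
\end{rem}

\subsection{Reflection of zeros for the non-CM case}

Now the degree of $L(\Pi,w)$ grows with $n$, and the bounds of the previous
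subsection lose a factor $n$. We replace them by an argument that needs no
upper bound: in a minimal counterexample, the symmetry (\ref{sym}) moves a
zero out of reach of all the other terms.

\begin{teo}\label{mainnoCM}
Let $f$ be a newform without CM and let $C\neq\emptyset,G$. Assume one of the
following:
\begin{itemize}
\item[(i)] $[\LL:\Q]$ is a power of a prime;
\item[(ii)] $(f,\LL)$ is admissible, and the functions $L(\Pi,w)$ of
Proposition~\ref{auto} satisfy the Riemann hypothesis.
\end{itemize}
Then every point of $\Re(s)=0$ is a limit of singular points of
$L(f,\cS_C,s)$. In particular, this line is a natural boundary.
\end{teo}

\begin{pf}
(i) Let $|G|$ be a power of $\ell$. Then $G$ is nilpotent, so the pair is
admissible. Consider the rational class function
$$
\phi(g)=\sum_{b\in(\Z/|G|\Z)^*}1_C(g^b)\,.
$$
It is not constant. Indeed, if $1\notin C$ then $\phi(g)>\phi(1)$ for
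$g\in C$, and if $1\in C$ then $\phi(g)<\phi(1)$ for $g\notin C$.

Let $c$ be an integer-valued class function. Replacing $c(g)$ by $c(g^b)$ acts
on each $\langle c,\chi\rangle$ by the automorphism of $\Q(e^{2\pi i/|G|})$
attached to $b^{-1}$. The orders of the functions $L_n(\chi,w)$ are integers.
By (\ref{order}), the order of $L(f,\phi,s)$ at any point is therefore the
trace to $\Q$ of the order of $L(f,\cS_C,s)$. So it is enough to find singular
points of $L(f,\phi,s)$.

For $\phi$ we have $c_n=0$ unless $n$ is a power of $\ell$. For $a\geq1$ we
have $c_{\ell^a}(g)=\phi(g)-\phi(g^\ell)$. This is not identically zero, since
otherwise $\phi(g)=\phi(g^{|G|})=\phi(1)$ for all $g$.

Suppose that some point of the imaginary axis is not a limit of singular
points. These are discrete in $\Re(s)>0$ and absent from $\Re(s)>1$. So there
is an $I$ such that the half-strip $\Re(s)>0$, $\Im(s)\in I$ contains none.
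By Proposition~\ref{landau} and Lemma~\ref{traces}, there is a power $n$ of
$\ell$ such that $D_n(c_n,ns_0)\neq0$ for some $s_0$ in the half-strip. Take
the least such $n\geq1$. By (\ref{sym}) we may replace $s_0$ by
$1/n-\overline{s_0}$, so we may assume $\Re(s_0)\geq1/(2n)$. In (\ref{order}),
the terms of index $m<n$ vanish by minimality. Those with $m\geq\ell n$ vanish
because $\Re(ms_0)\geq1$. Only the term of index $n$ remains, so $s_0$ is
singular, a contradiction.

(ii) Take $\phi=1_C$. As above, $c_\ell$ is not identically zero for some
prime $\ell$. For large $n=\ell^a$, Proposition~\ref{landau} and
Lemma~\ref{traces} give $s_0$ with $\Im(s_0)\in I$ and $D_n(c_n,ns_0)\neq0$.
The Riemann hypothesis gives $\Re(s_0)=1/(2n)$, and then $D_m(c_m,ms_0)=0$ for
all $m\neq n$. So $s_0$ is singular.
\end{pf}

\begin{rem}
We do not know how to remove the Riemann hypothesis from (ii). When two primes
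divide $|G|$, there can be indices $m$ with $n<m<2n$ and $c_m\neq0$. Zeros off
the critical line could then cancel between different symmetric powers.
\end{rem}

We finish by returning to modular abelian varieties.

\begin{prop}
Let $f$ have weight two, and let $\LL\neq\Q$ be the splitting field of $A_f$.
Suppose that $f$ has CM, or that the order of $\varepsilon$ is a power of two
(for instance, that $f$ is a newform for $\Gamma_0(N)$). Then the product
$$
\prod_{p\in\cS_1}\frac1{1-a_pp^{-s}+\varepsilon(p)p^{1-2s}}
$$
continues, with isolated zeros, poles and branch points, to $\Re(s)>1/2$. The
line $\Re(s)=1/2$ is its natural boundary.
\end{prop}

\begin{pf}
The product is $L(f,\cS_1,s-1/2)$. In the non-CM case $[\LL:\Q]$ is a power of
two, by the description of $G$ in the proof of Corollary~\ref{corr}. Apply
Theorems~\ref{cont}, \ref{mainCM} and~\ref{mainnoCM}(i).
\end{pf}

\end{document}
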